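\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{strg}[thm]{Strategy}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{Donaldson-Thomas Invariants of Double Bruhat Cells and Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weng identified the Donaldson-Thomas transformation of a double Bruhat cell with a modified twist map. We determine the stable objects and invariants that this transformation encodes, on explicit open sets of stability conditions. Place the letters of a double word at the vertices of a convex polygon, and color each vertex by its simple root. In every symmetrizable Kac-Moody type, a half-turn of the polygon performs a maximal green sequence. In symmetric type the polygon defines a Bridgeland stability condition whose stable objects correspond to the monochromatic chords. Hence every simply laced double Bruhat cell has a finite BPS chamber. Near degenerate polygons the stable objects are those of an explicit list of acyclic quivers.
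\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} attach Donaldson-Thomas (DT) invariants to a 3d Calabi-Yau category with a stability condition. The invariants change with the stability condition, but a certain ordered product built from them does not. For the category of a quiver with potential, this product acts on the cluster Poisson variety as the DT transformation.

Double Bruhat cells $G^{u,v}$ \cite{FZ} are among the basic examples of cluster varieties \cite{BFZ,FG}. Weng \cite{Wen} proved a conjecture of Goncharov and Shen \cite{GS}: the DT transformation of $H\backslash G^{u,v}/H$ is a cluster transformation, given by a modification of the twist map. Shen and Weng \cite{SW} constructed maximal green sequences for all double Bott-Samelson cells, and Yakimov \cite{Yak} did so for CGL extensions.

These results determine the ordered product, but they do not identify the stable objects of any stability condition. A maximal green sequence need not come from a stability condition; see \cite{Igu,AI,LQ} on this linearity problem. One can therefore ask whether every double Bruhat cell has a stability condition with finitely many stable objects, and what those objects are. Such a stability condition is said to lie in a \emph{finite BPS chamber}. We give a uniform answer.

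Several special cases and ingredients are known. For $G=\mathrm{SL}_2$ and arbitrary words the quivers have type $A$, and there the relation between convex polygons and stability of all indecomposables is known; see \cite{Qiu} and the chord diagrams of \cite{AI}. For square products of Dynkin quivers and some of their subquivers, spectra that are unions of root systems appear in work of Cecotti, Neitzke and Vafa \cite{CNV} and Del Zotto \cite{DZ}. Further examples are in \cite{Xie}. The idea of finding stable objects by rotating a half-plane and mutating is the mutation method of \cite{GMN,ACC}. Our contribution is one choice of central charges for which this method can be carried out for every word and every Cartan matrix.

\subsection{Main Result}

Let $C$ be a symmetrizable generalized Cartan matrix. Fix a symmetric form on its root lattice with $(\alpha,\alpha)=2d_\alpha>0$ and $C_{\alpha\beta}=(\alpha,\beta)/d_\alpha$ for simple roots $\alpha,\beta$. A \emph{double word} is a sequence
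\[
\bi=(\sigma_1\alpha_1,\dots,\sigma_l\alpha_l),
\]
where each $\alpha_a$ is a simple root, called the \emph{color} of $a$, and $\sigma_a=\pm1$. We assume $l\ge 3$ to avoid trivialities. A reduced word of a pair $(u,v)$ gives a seed of $H\backslash G^{u,v}/H$, and an arbitrary double word gives a seed of a double Bott-Samelson cell. We never use reducedness.

Let $[1],\dots,[l]$ be the standard basis of $\mathbb{Z}^l$, and put
\[
N=\Big\{\gamma=\sum_a\gamma_a[a]\ \Big|\ \sum_a\gamma_a\alpha_a=0\Big\}.
\]
A \emph{chord} is a vector $\gamma_{ab}=[b]-[a]$ with $a<b$ and $\alpha_a=\alpha_b$. We write $\alpha_\gamma$ for the color of a chord $\gamma$. A chord $\gamma_{ab}$ is a \emph{string} if its color does not occur between $a$ and $b$. The strings form a basis of $N$, and they index the mutable vertices of the seed of $\bi$.

\begin{defn}
A \emph{convex polygon of type $\bi$} is a strictly convex polygon in $\mathbb{C}$ with vertices $z_1,\dots,z_l$ such that
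\begin{itemize}
\item $\re z_1<\dots<\re z_l$;
\item for $1<a<l$, the vertex $z_a$ lies above the line $z_1z_l$ if $\sigma_a=1$, and below it if $\sigma_a=-1$.
\end{itemize}
\end{defn}

Such polygons exist for every $\bi$: take suitable points on the upper and lower halves of a circle. Any $z\in\mathbb{C}^l$ defines a homomorphism
\[
Z_z:N\to\mathbb{C},\qquad Z_z(\gamma_{ab})=z_b-z_a.
\]

When $C$ is symmetric, the mutable part of the seed is a quiver $Q_\bi$. Choose any nondegenerate potential on it, and let $\cA$ be the category of finite-dimensional modules over the completed Jacobian algebra. This is the standard heart of the associated 3d Calabi-Yau category. The strings of one color span a subquiver of type $A$. Hence each chord $\gamma$ is the dimension vector of a unique indecomposable module $M_\gamma\in\cA$.

\begin{thm}\label{main}
Let $z$ be a convex polygon of type $\bi$, and let $Z=Z_z$.
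\begin{enumerate}
\item Any list of all chords in order of weakly decreasing $\arg Z$ is the list of $c$-vectors of a maximal green sequence for the seed of $\bi$.
\item Suppose that $C$ is symmetric. Then the $Z$-stable objects of $\cA$ are exactly the modules $M_\gamma$, and every $Z$-semistable object is a direct sum of these. Thus the DT invariant $\Omega_Z(\gamma)$ is $1$ when $\gamma$ is a chord, and $0$ for every other nonzero dimension vector.
\item Parts (1) and (2) hold for every $Z$ in the open set $\cU_\bi$ of Definition \ref{chamber}, which is cut out by explicit quadratic inequalities. For symmetric $C$, the description of the semistable objects in (2) fails at every stability function on the boundary of $\cU_\bi$.
\end{enumerate}
\end{thm}

If the color $\alpha$ occurs $n_\alpha$ times, the number of stable objects is $\sum_\alpha\binom{n_\alpha}{2}$. The sequence in part (1) is obtained by rotating the polygon through the angle $\pi$. Together with Weng's theorem, this realizes the modified twist map as a half-turn.

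Our second result describes what happens when vertices of different colors collide. Cut $\bi$ into consecutive \emph{blocks} $B_1,\dots,B_m$, each consisting of letters with the same sign and distinct colors. Choose points $w_1,\dots,w_m$ on the unit circle such that
\begin{itemize}
\item $\re w_1<\dots<\re w_m$;
\item the imaginary part of $w_p$ has the sign of $B_p$;
\item no two of the segments $w_pw_q$ are parallel.
\end{itemize}
For $p<q$, let $Q_{pq}$ be the quiver whose vertices are the chords from $B_p$ to $B_q$, and whose exchange matrix is given by the skew form \eqref{form}.

\begin{thm}\label{blocks}
Suppose that $C$ is symmetric. The quivers $Q_{pq}$ are acyclic, and there are exact fully faithful functors $\Phi_{pq}:\rep Q_{pq}\to\cA$ sending the simple representation at $\gamma$ to $M_\gamma$.

Moreover, there is $\delta>0$ with the following property. Let $z\in\mathbb{C}^l$, not necessarily convex, satisfy $|z_a-w_p|<\delta$ for all $p$ and all $a\in B_p$. Then the $Z_z$-stable objects of $\cA$ are exactly the objects $\Phi_{pq}(X)$, where $p<q$ and $X$ is stable for the central charge $\gamma\mapsto Z_z(\gamma)$ on $Q_{pq}$. The same holds for semistable objects.
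\end{thm}

In particular, the invariants of every acyclic quiver, for every slope function, occur among those of these cells (Example \ref{coxeter}).

These theorems do not describe the stable objects for all stability conditions. Outside the regions they cover, we obtain only an alternating formula for the invariants (Corollary \ref{series}). We also do not settle the deeper question of whether all rigid objects in the cluster categories of these cells are reachable by mutation.

\subsection{Structure of the Paper}
Section 2 recalls the seeds of double words, green sequences and stability functions. Section 3 proves the two theorems and derives a formula for the total DT series. The appendix works out the cell $H\backslash\mathrm{PGL}_3^{w_0,w_0}/H$.

\section{Preliminaries}

\subsection{Seeds of Double Words}

We use the amalgamation construction of Fock and Goncharov \cite{FG}, with the conventions of \cite{Wen}. Consider the letter $\sigma\alpha$ in position $a$. Let $\alpha_-$ and $\alpha_+$ be the strings of color $\alpha$ that end and begin at $a$. For another color $\beta$, write $\beta$ also for the string of that color passing over $a$. The letter contributes the following amounts to the exchange matrix $\epsilon$:
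\begin{equation}\label{amal}
\pm\sigma\ \text{ to }\epsilon_{\alpha_\pm\alpha_\mp},\qquad
\pm\sigma C_{\beta\alpha}/2\ \text{ to }\epsilon_{\alpha_\pm\beta},\qquad
\pm\sigma C_{\alpha\beta}/2\ \text{ to }\epsilon_{\beta\alpha_\mp}.
\end{equation}
The matrix $\epsilon$ is the sum of these contributions. Terms involving a string that does not exist belong to frozen vertices, and we omit them.

For $\gamma\in N$ and $0\le a\le l$, put $\gamma(a)=\sum_{b>a}\gamma_b\alpha_b$. Then $\gamma(0)=\gamma(l)=0$. For a chord $\gamma_{bc}$ of color $\beta$, the vector $\gamma_{bc}(a)$ equals $\beta$ if $b\le a<c$, and is zero otherwise. Define a skew form on $N$ by
\begin{equation}\label{form}
\{\gamma,\gamma'\}=\frac12\sum_{a=1}^l\sigma_a\Big[\big(\gamma(a),\gamma'(a-1)\big)-\big(\gamma(a-1),\gamma'(a)\big)\Big].
\end{equation}
The first and last summands vanish, so the form does not depend on $\sigma_1$ or $\sigma_l$. For a string $f$ we abbreviate $d_{\alpha_f}$ to $d_f$.

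\begin{lem}\label{exchange}
For strings $e$ and $f$ we have $\epsilon_{ef}=\{e,f\}/d_f$.
\end{lem}

\begin{proof}
The $a$-th summand of \eqref{form}, including the factor $\frac12$, equals $\sigma_ad_\alpha$ on the pair $(\alpha_+,\alpha_-)$. It equals $\pm\sigma_a(\alpha,\beta)/2$ on the pair $(\alpha_\pm,\beta)$. It is skew, and it vanishes on all pairs of strings other than these and their transposes. Division by $d_f$ gives \eqref{amal}.
\end{proof}

\subsection{Maximal Green Sequences}

Let $\bs_0$ be the basis of strings, and let $N^+$ be the set of its nonzero nonnegative integer combinations. Every chord belongs to $N^+$.

Let $\bs$ be a basis of $N$ whose elements $e$ carry weights $d_e$. Put $\epsilon_{fe}=\{f,e\}/d_e$ and $[x]_+=\max(x,0)$. The mutation $\mu_e(\bs)$ is the basis obtained by the substitutions
\begin{equation}\label{mutation}
e\mapsto -e,\qquad f\mapsto f+[\epsilon_{fe}]_+\,e\quad(f\neq e),
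\end{equation}
with the weights carried along.

\begin{defn}
A \emph{maximal green sequence} with \emph{$c$-vectors} $\beta_1,\dots,\beta_k$ is a sequence of bases $\bs_j=\mu_{\beta_j}(\bs_{j-1})$ such that $\beta_j\in\bs_{j-1}\cap N^+$ for all $j$, and $\bs_k=-\bs_0$ as sets.
\end{defn}

This is Keller's definition \cite{Kel1}, written in the lattice $N$. Compose the corresponding cluster mutations, and then apply the seed isomorphism that sends $-e$ to $e$. The result is the cluster DT transformation \cite{Kel2,GS}.

\begin{lem}\label{swap}
Consider a maximal green sequence as above.
\begin{enumerate}
\item If $\beta\in\bs_j\cap N^+$ and $\{\beta,\beta_j\}\le0$, then $\beta\in\bs_{j-1}$, and $\mu_{\beta_j}$ fixes $\beta$.
\item If $\{\beta_j,\beta_{j+1}\}=0$, then interchanging $\beta_j$ and $\beta_{j+1}$ gives the $c$-vectors of another maximal green sequence.
\end{enumerate}
\end{lem}

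\begin{proof}
(1) Since $\beta\ne-\beta_j$, we have $\beta=f+[\epsilon_{f\beta_j}]_+\beta_j$ for some $f\in\bs_{j-1}$. Then $\{f,\beta_j\}=\{\beta,\beta_j\}\le0$, so $\beta=f$.

(2) By (1), both vectors lie in $\bs_{j-1}$. Performed in either order, the two mutations negate them and send each other basis vector $f$ to $f+[\epsilon_{f\beta_j}]_+\beta_j+[\epsilon_{f\beta_{j+1}}]_+\beta_{j+1}$.
\end{proof}

\subsection{Hearts and Stability Functions}

A \emph{stability function} is a homomorphism $Z:N\to\mathbb{C}$ with $\re Z(e)>0$ for every string $e$. Arguments of $Z$ on $N^+$ are taken in $(-\pi/2,\pi/2)$.

In the rest of this subsection $C$ is symmetric, and we normalize all $d_\alpha$ to be $1$. Let $W$ be a nondegenerate potential on $Q_\bi$ in the sense of \cite{DWZ}. Let $\mathcal{D}$ be the derived category of dg modules with finite-dimensional total cohomology over the completed Ginzburg algebra. It is 3d Calabi-Yau, with heart $\cA$ and Grothendieck group $N$ \cite{KY}. For all quivers, we use the module convention in which the simple modules satisfy
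\[
\dim\Ext^1(S_e,S_f)=[\epsilon_{fe}]_+.
\]
The Euler form of $\mathcal{D}$ is then \eqref{form}. By Calabi-Yau duality, for $X,Y\in\cA$,
\begin{equation}\label{euler}
\{X,Y\}=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)+\dim\Ext^1(Y,X)-\dim\Hom(Y,X).
\end{equation}

A nonzero object $X\in\cA$ is \emph{semistable} if $\arg Z(Y)\le\arg Z(X)$ for every nonzero proper subobject $Y$. It is \emph{stable} if all these inequalities are strict. The pair $(\cA,iZ)$ defines a stability condition on $\mathcal{D}$ in the sense of \cite{Bri}.

We need the following description of green sequences by tilting. It is due to Keller and Yang \cite{KY} and Nagao \cite{Nag}; see also the accounts in \cite{Kel2,DK}.

\begin{thm}\label{tilting}
A maximal green sequence with $c$-vectors $\beta_1,\dots,\beta_k$ determines hearts $\cA=\cA_0,\cA_1,\dots,\cA_k$ in $\mathcal{D}$ with the following properties.
\begin{enumerate}
\item The heart $\cA_j$ is equivalent to the category of finite-dimensional modules over the Jacobian algebra of the $j$-th mutated quiver with potential. The classes of its simple objects form the basis $\bs_j$. A simple object of $\cA_{j-1}$ whose class is fixed by $\mu_{\beta_j}$ is also a simple object of $\cA_j$.
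\item The simple object $M_j$ of $\cA_{j-1}$ of class $\beta_j$ lies in $\cA$. It has endomorphism algebra $\mathbb{C}$ and no self-extensions. Moreover, $\Hom(M_j,M_{j'})=0$ for $j<j'$.
\item Every $X\in\cA$ has a filtration $0=X_0\subseteq\dots\subseteq X_k=X$ in which $X_j/X_{j-1}$ is a direct sum of copies of $M_j$.
\end{enumerate}
\end{thm}

We say that $M_j$ \emph{occurs} in $X$ if $X_j\ne X_{j-1}$. The first module that occurs in $X$ is a submodule of $X$, and the last one is a quotient of $X$.

\section{Proof of the Main Results}

\begin{strg}
The proof has four steps.
\begin{enumerate}
\item Express the skew form through crossings of chords. This shows that rotating the polygon does not change the form.
\item Show that a green mutation takes place whenever a chord of the rotating polygon becomes vertical.
\item Read off the stable objects from the resulting filtrations.
\item Near a degenerate polygon, group the chords by blocks, and show that each group consists of simple objects of a single heart.
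\end{enumerate}
\end{strg}

\subsection{The Skew Form as a Crossing Number}

Order the set $\{1,\dots,l\}$ by listing first the positions of the positive letters in increasing order, and then those of the negative letters in decreasing order. The resulting cyclic order is the clockwise order of the vertices in any convex polygon of type $\bi$.

For $a\ne b$, define a function $h_{ab}$ on the vertices. It equals $1$ on the open clockwise arc from $a$ to $b$, equals $\frac12$ at $a$ and $b$, and equals $0$ elsewhere. Define the \emph{crossing number} by
\[
\kappa\big([b]-[a],[d]-[c]\big)=h_{ab}(d)-h_{ab}(c).
\]
For two distinct chords it is $\pm1$ if they cross, $\pm\frac12$ if they share an endpoint, and $0$ if they are disjoint.

\begin{lem}\label{crossing}
The crossing number is skew, and for any two chords
\[
\{\gamma,\gamma'\}=(\alpha_\gamma,\alpha_{\gamma'})\,\kappa(\gamma,\gamma').
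\]
In particular, the form on $N$ depends only on the colors of the vertices and their cyclic order.
\end{lem}

\begin{proof}
Let $s(x,y)$ be $1$, $0$ or $-1$ according as $x$ precedes, equals or follows $y$ in the linear order just defined. Then $s(a,b)=\sigma_a$ whenever $a<b$. Substituting $\gamma(a-1)=\gamma(a)+\gamma_a\alpha_a$, and likewise for $\gamma'$, into \eqref{form} gives
\[
\{\gamma,\gamma'\}
=\frac12\sum_{a<b}\sigma_a(\alpha_a,\alpha_b)(\gamma_b\gamma'_a-\gamma_a\gamma'_b)
=-\frac12\sum_{x,y}s(x,y)(\alpha_x,\alpha_y)\gamma_x\gamma'_y.
\]
The function $y\mapsto\frac12\big(s(a,y)-s(b,y)\big)$ equals $h_{ab}$ if $a$ precedes $b$, and equals $h_{ab}-1$ otherwise. The coefficients of a chord sum to zero. Hence, for chords,
\[
\kappa(\gamma,\gamma')=-\frac12\sum_{x,y}s(x,y)\gamma_x\gamma'_y.
\]
Both assertions follow from these two formulas.
\end{proof}

\begin{defn}\label{chamber}
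For chords $\gamma$ and $\gamma'$, write $\gamma'\succ\gamma$ if $(\alpha_\gamma,\alpha_{\gamma'})\ne0$ and $\kappa(\gamma,\gamma')>0$. Let $\cU_\bi$ be the set of stability functions $Z$ such that
\[
\operatorname{Im}\big(\overline{Z(\gamma)}\,Z(\gamma')\big)>0\qquad\text{whenever }\gamma'\succ\gamma.
\]
Equivalently, $\arg Z(\gamma')>\arg Z(\gamma)$ for all such pairs. A list of all chords is \emph{admissible} if $\gamma'$ comes before $\gamma$ whenever $\gamma'\succ\gamma$.
\end{defn}

By Lemma \ref{crossing}, two chords are related by $\succ$ in one of the two directions exactly when their pairing is nonzero.

\begin{lem}\label{inside}
If $z$ is a convex polygon of type $\bi$, then $Z_z\in\cU_\bi$.
\end{lem}

\begin{proof}
The real parts of the vertices increase, so $Z_z$ is a stability function. By strict convexity, $h_{ab}(y)$ equals $1$, $\frac12$ or $0$ according as $z_y$ lies to the left of, on, or to the right of the oriented line from $z_a$ to $z_b$. Measure signed distance from this line, with the left side positive. If $h_{ab}(d)>h_{ab}(c)$, then $z_d$ has greater signed distance than $z_c$. This is the required inequality.
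\end{proof}

\subsection{Rotating the Polygon}

\begin{prop}\label{green}
Every admissible list of chords is the list of $c$-vectors of a maximal green sequence.
\end{prop}

\begin{proof}
We first construct one such list. Choose a convex polygon $z$ of type $\bi$ in which no two segments joining vertices are parallel. Rotate it to $e^{it}z$ for $0\le t\le\pi$, keeping the labels and colors of the vertices. Call $t$ \emph{critical} if some segment joining two vertices is vertical. Each segment is vertical for exactly one $t\in(0,\pi)$, and these values are distinct.

For noncritical $t$, read the vertices of $e^{it}z$ from left to right. Give a vertex the sign $+$ on the upper boundary and the sign $-$ on the lower boundary. The signs of the two extreme vertices may be chosen freely. This produces a double word $\bi_t$. Its strings are the differences of consecutive vertices of the same color, and they form a basis $\bs(t)$ of $N$. By Lemma \ref{crossing}, formula \eqref{form} computed with $\bi_t$ gives the original form on $N$. The basis is constant between critical values, and
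\[
\bs(0)=\bs_0,\qquad \bs(\pi)=-\bs_0.
\]

Let $t_0$ be critical. Let $x$ be the lower end of the vertical segment and $y$ its upper end. No third vertex lies on this line. So just before $t_0$ the vertex $x$ immediately precedes $y$ from left to right, and just after $t_0$ the two are interchanged. If their colors differ, the basis does not change.

Suppose that both have color $\alpha$. Take $t$ just before $t_0$, and let $a$ and $a+1$ be their positions in $\bi_t$. The vertex $x$ lies on the lower boundary and $y$ lies on the upper boundary. This includes the case where the segment is a side of the polygon, in which one of them is an extreme vertex. We may therefore take their signs to be $-$ and $+$.

The string $e=[y]-[x]$ satisfies $e(a)=\alpha$ and $e(b)=0$ for $b\ne a$. For any other string $f$ of $\bi_t$, formula \eqref{form} gives
\[
\{f,e\}=\tfrac12\big(f(a-1)+f(a+1),\,\alpha\big).
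\]
Consequently
\[
\epsilon_{fe}=
\begin{cases}
1&\text{if $f$ ends at $x$ or begins at $y$,}\\
C_{\alpha\beta}\le0&\text{if $f$ has color $\beta\ne\alpha$ and passes over $x$ and $y$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $p$ be the preceding vertex of color $\alpha$, and let $n$ be the following one, when they exist. By \eqref{mutation}, the mutation $\mu_e$ makes only the substitutions
\[
[x]-[p]\mapsto[y]-[p],\qquad [y]-[x]\mapsto[x]-[y],\qquad [n]-[y]\mapsto[n]-[x].
\]
The result is exactly the basis of strings just after $t_0$.

Since $e^{it_0}(z_y-z_x)$ points upward, we have
\[
\arg(z_y-z_x)=\pi/2-t_0\in(-\pi/2,\pi/2).
\]
Thus $x<y$ in the original word, so $e$ is a chord and lies in $N^+$. The half-turn therefore gives a maximal green sequence. Its $c$-vectors are all the chords, each occurring once, in order of decreasing argument. This list is admissible by Lemma \ref{inside}.

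Two admissible lists can disagree about the order of two chords only if their pairing is zero. Sort one list into the other by adjacent transpositions, interchanging only pairs on which the lists disagree. Lemma \ref{swap}(2) applies at each step, which proves the proposition.
\end{proof}

\subsection{Stable Objects}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{inside}, it suffices to prove (1) and (2) for an arbitrary $Z\in\cU_\bi$, and then to prove the statement about the boundary.

Let $\beta_1,\dots,\beta_k$ be any list of the chords with weakly decreasing $\arg Z$. It is admissible, so Proposition \ref{green} proves (1).

Now assume that $C$ is symmetric, and apply Theorem \ref{tilting}. The module $M_j$ is indecomposable of dimension vector $\beta_j$. Hence $M_j\cong M_{\beta_j}$, whichever list was chosen.

We will use the fact that \emph{chords with the same argument are linearly independent}. Indeed, two distinct chords with a common endpoint have nonzero pairing, so their arguments differ. Chords with the same argument therefore have pairwise disjoint endpoints.

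\emph{Each $M_j$ is stable.} Let $Y$ be a nonzero proper submodule of $M_j$. The first module occurring in $Y$ embeds in $M_j$. By Theorem \ref{tilting}(2), only modules $M_{j'}$ with $j'\ge j$ occur in $Y$. It follows that $\arg Z(Y)\le\arg Z(M_j)$. Dually, only modules $M_{j'}$ with $j'\le j$ occur in $M_j/Y$.

Suppose that $\arg Z(Y)=\arg Z(M_j)$. Then $M_j/Y$ has this argument too, and so does every module occurring in $Y$ or in $M_j/Y$. This writes $\beta_j$ as a sum of at least two chords with the same argument as $\beta_j$, contrary to linear independence.

\emph{Every semistable object is a direct sum of the $M_j$.} Let $X$ be semistable. The first module occurring in $X$ is a submodule, and it has the largest argument among those that occur. Semistability forces all the modules that occur to have the argument of $X$.

Fix one of them, $M_\gamma$. Reorder the chords of this argument so that $\gamma$ comes first among them. The new list still has weakly decreasing arguments, so the preceding paragraph applies to it. By linear independence, the dimension vector of $X$ determines the multiplicities, so they are the same for both lists. Hence $M_\gamma^{\oplus n_\gamma}$ embeds in $X$, where $n_\gamma$ is its multiplicity.

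The modules $M_\gamma$ that occur are pairwise nonisomorphic simple objects in the abelian category of semistable objects of this argument. The sum of the submodules $M_\gamma^{\oplus n_\gamma}$ is therefore direct. Comparing dimensions shows that it equals $X$.

In particular, there are no other stable objects. Each $M_\gamma$ is spherical in $\mathcal{D}$, by Theorem \ref{tilting}(2) and duality. Such an object, together with its direct sums, contributes $\Omega_Z(\gamma)=1$ and nothing in the higher multiples of $\gamma$ \cite{KS}. This proves (2).

Finally, let $Z$ be a stability function on the boundary of $\cU_\bi$. Some pair $\gamma'\succ\gamma$ then has equal arguments. Suppose that the description in (2) held for $Z$. The modules $M_\gamma$ and $M_{\gamma'}$ would be nonisomorphic stable objects with the same argument, and every extension between them would split. All four terms of \eqref{euler} would vanish. This contradicts $\{\gamma,\gamma'\}\ne0$, and (3) follows.
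\end{proof}

\subsection{Degenerate Polygons}

\begin{proof}[Proof of Theorem \ref{blocks}]
Choose pairwise disjoint open convex sectors $V_{pq}$ in the right half-plane with $w_q-w_p\in V_{pq}$. Choose $\delta$ so small that $z_b-z_a\in V_{pq}$ whenever $|z_a-w_p|<\delta$ and $|z_b-w_q|<\delta$. The colors within a block are distinct, so every chord joins two different blocks. Thus $Z_z$ is a stability function for every $z$ as in the theorem.

Spread the letters of each block along the unit circle near $w_p$, in order of increasing real part. This gives a convex polygon $z^\circ$ of type $\bi$ within distance $\delta$ of the points $w_p$. List the chords by weakly decreasing $\arg Z_{z^\circ}$. This list is admissible. The vertices of each $Q_{pq}$ form a consecutive group in it, and the groups come in the decreasing order of their sectors. Apply Theorem \ref{tilting} to this list, which stays fixed for the rest of the proof.

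Let $\beta_r,\dots,\beta_s$ be the group for $(p,q)$. We claim that
\begin{equation}\label{acyclic}
\{\beta_j,\beta_{j'}\}\ge0\qquad(r\le j<j'\le s).
\end{equation}
If the pairing is nonzero, admissibility gives $\beta_j\succ\beta_{j'}$, so $\kappa(\beta_j,\beta_{j'})<0$. The two colors are distinct simple roots, so their scalar product is negative. Lemma \ref{crossing} now gives \eqref{acyclic}. In particular, $Q_{pq}$ is acyclic.

Start from $\beta_{j'}\in\bs_{j'-1}$ and apply Lemma \ref{swap}(1) repeatedly, using \eqref{acyclic}. This shows that $\beta_{j'}$ already belongs to $\bs_{r-1}$, and that it is fixed by the mutations at $\beta_r,\dots,\beta_{j'-1}$. By Theorem \ref{tilting}(1), all of $M_r,\dots,M_s$ are therefore simple objects of the single heart $\cA_{r-1}$.

Let $\cW_{pq}$ be their extension closure. Inside $\cA_{r-1}$, it is the category of modules supported on a full subquiver, namely $Q_{pq}$. This subquiver has no oriented cycles, so the potential imposes no relations on such modules. Hence $\cW_{pq}\simeq\rep Q_{pq}$.

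On the other hand, $\cW_{pq}\subseteq\cA$, because $\cA$ is closed under extensions in $\mathcal{D}$. A short exact sequence in $\cW_{pq}$ is a triangle with all terms in $\cA$, so it is exact in $\cA$. The inclusion gives the functor $\Phi_{pq}$.

Now put $Z=Z_z$. Every nonzero object of $\cW_{pq}$ has central charge in $V_{pq}$. Group the steps of the filtration in Theorem \ref{tilting}(3). Every $X\in\cA$ then has a filtration with subquotients in the categories $\cW_{pq}$, in decreasing order of sectors. If two of these subquotients are nonzero, the first one destabilizes $X$. So every semistable object lies in a single $\cW_{pq}$.

It remains to compare stability in $\cW_{pq}$ with stability in $\cA$. Subobjects in $\cW_{pq}$ are subobjects in $\cA$, so one implication is immediate.

Conversely, let $X$ be semistable in $\cW_{pq}$, and let $Y$ be a nonzero proper subobject of $X$ in $\cA$. For $j<r$ we have $\Hom(M_j,X)=0$, so no such $M_j$ occurs in $Y$. Thus the step $Y_s$ of the filtration of $Y$ lies in $\cW_{pq}$, and $Y/Y_s$ is filtered by modules whose charges lie in lower sectors. If $Y_s=0$, then $\arg Z(Y)<\arg Z(X)$. Otherwise $Y_s$ is a nonzero proper subobject of $X$ in $\cW_{pq}$, and
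\[
\arg Z(Y)\le\arg Z(Y_s)\le\arg Z(X).
\]
The last inequality is strict if $X$ is stable in $\cW_{pq}$. This completes the proof.
\end{proof}

\begin{exmp}\label{coxeter}
Let $C$ be symmetric, and let $\mathbf{c}$ be a word containing each simple root once. Take $\bi=\mathbf{c}^m$ with all signs positive, and let the blocks be the copies of $\mathbf{c}$. Any two chords from $B_p$ to $B_q$ cross. Hence every $Q_{pq}$ is the same acyclic orientation $Q$ of the Dynkin diagram, determined by $\mathbf{c}$. Every acyclic quiver arises in this way.

Choose real numbers $\theta_\alpha$ and a small $\eta>0$. Place the letter of color $\alpha$ in $B_p$ at the point $w_p(1+i\eta\theta_\alpha)$. A representation of $Q_{pq}$ with dimension vector $(n_\alpha)$ has central charge
\[
(w_q-w_p)\Big(\sum_\alpha n_\alpha+i\eta\sum_\alpha\theta_\alpha n_\alpha\Big).
\]
So stability on each $Q_{pq}$ is stability for the slope $\sum\theta_\alpha n_\alpha/\sum n_\alpha$. By Theorem \ref{blocks}, the stable objects of $\cA$ are exactly $\binom m2$ copies of the stable representations of $Q$ for this slope.
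\end{exmp}

\subsection{The Total Donaldson-Thomas Series}

Let $C$ be symmetric. Work in the completed quantum affine space with multiplication $y^\gamma y^{\gamma'}=q^{\{\gamma,\gamma'\}/2}y^{\gamma+\gamma'}$, and put
\[
\mathbb{E}(y)=\sum_{n\ge0}\frac{q^{n/2}\,y^n}{(q-1)(q^2-1)\cdots(q^n-1)}.
\]
For a maximal green sequence, the product $E=\mathbb{E}(y^{\beta_1})\cdots\mathbb{E}(y^{\beta_k})$ is the refined DT series of the quiver. It does not depend on the sequence \cite{Kel1,Kel2}.

For any stability function $Z$, the series $E$ factors uniquely as a product of series $E_{Z,\rho}$ with constant term $1$. Here $\rho$ runs over rays in order of decreasing argument, and the other terms of $E_{Z,\rho}$ have degrees in $Z^{-1}(\rho)$. These factors encode the refined DT invariants of $Z$ \cite{KS}.

\begin{cor}\label{series}
We have
\[
E=\sum_{(n_\gamma)}
\frac{q^{\frac12\sum_\gamma n_\gamma-\frac12\sum_{\{\gamma,\gamma'\}}(\alpha_\gamma,\alpha_{\gamma'})\,|\kappa(\gamma,\gamma')|\,n_\gamma n_{\gamma'}}}
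{\prod_\gamma(q-1)(q^2-1)\cdots(q^{n_\gamma}-1)}\;y^{\sum_\gamma n_\gamma\gamma}.
\]
Here $(n_\gamma)$ assigns a nonnegative integer to each chord, and the second sum in the exponent runs over unordered pairs of distinct chords.

Write $E_\nu$ for the term of degree $\nu$. For any stability function $Z$ and any $\nu\in N^+$ with $Z(\nu)\in\rho$, the term of degree $\nu$ in $E_{Z,\rho}$ is
\[
\sum(-1)^{s-1}E_{\nu_1}\cdots E_{\nu_s}.
\]
This sum runs over the ordered decompositions $\nu=\nu_1+\dots+\nu_s$ in $N^+$ such that $\arg Z(\nu_1+\dots+\nu_j)>\arg Z(\nu)$ for all $j<s$.
\end{cor}

\begin{proof}
Expand the product for an admissible list. If $\gamma$ comes before $\gamma'$, then Lemma \ref{crossing} and admissibility give
\[
\{\gamma,\gamma'\}=-(\alpha_\gamma,\alpha_{\gamma'})\,|\kappa(\gamma,\gamma')|.
\]
This proves the first formula. The second is Reineke's solution of the Harder-Narasimhan recursion \cite{Rei}, applied to $E$.
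\end{proof}

\section*{Appendix: The Cell $H\backslash\mathrm{PGL}_3^{w_0,w_0}/H$}

Take the word $\bi=(2,1,2,-1,-2,-1)$, which is the example computed in \cite{Wen}. With the numbering used there, its strings are
\[
e_1=\gamma_{24},\qquad e_2=\gamma_{46},\qquad e_3=\gamma_{13},\qquad e_4=\gamma_{35}.
\]
The quiver is an oriented $4$-cycle. The points
\[
z=(0,\ 1+2i,\ 2+3i,\ 3-3i,\ 4-2i,\ 5)
\]
are the vertices of a convex hexagon of type $\bi$. The colors alternate around it, so the chords are the sides of two inscribed triangles. Their central charges are as follows.
\[
\begin{array}{c|c|c}
\text{chords}&Z_z&\text{vertices mutated}\\ \hline
e_2,\ e_3&2+3i&2,\ 3\\
e_1+e_2,\ e_3+e_4&4-2i&1,\ 4\\
e_1,\ e_4&2-5i&2,\ 3
\end{array}
\]
The last column is the six-step maximal green sequence found in \cite{Wen}. By Theorem \ref{main} it comes from a stability condition. The stable objects are the four simple modules and the indecomposable modules of dimension vectors $e_1+e_2$ and $e_3+e_4$.

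\begin{thebibliography}{GMN}

\bibitem[ACC]{ACC} M. Alim, S. Cecotti, C. C\'ordova, S. Espahbodi, A. Rastogi and C. Vafa, \emph{BPS quivers and spectra of complete $N=2$ quantum field theories}, arXiv:1109.4941.

\bibitem[AI]{AI} P. J. Apruzzese and K. Igusa, \emph{Stability conditions for affine type A}, arXiv:1804.09100.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem[Bri]{Bri} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).

\bibitem[CNV]{CNV} S. Cecotti, A. Neitzke and C. Vafa, \emph{R-twisting and 4d/2d correspondences}, arXiv:1006.3435.

\bibitem[DZ]{DZ} M. Del Zotto, \emph{More Arnold's $N=2$ superconformal gauge theories}, arXiv:1110.3826.

\bibitem[DK]{DK} L. Demonet and B. Keller, \emph{A survey on maximal green sequences}, arXiv:1904.09247.

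\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I: mutations}, Selecta Math. 14 (2008).

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Cluster $\mathcal{X}$-varieties, amalgamation, and Poisson-Lie groups}, in Algebraic Geometry and Number Theory, Progr. Math. 253 (2006).

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

\bibitem[GMN]{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Framed BPS states}, arXiv:1006.0146.

\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Donaldson-Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. 327 (2018).

\bibitem[Igu]{Igu} K. Igusa, \emph{Linearity of stability conditions}, arXiv:1706.06986.

\bibitem[Kel1]{Kel1} B. Keller, \emph{On cluster theory and quantum dilogarithm identities}, arXiv:1102.4148.

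\bibitem[Kel2]{Kel2} B. Keller, \emph{Cluster algebras and derived categories}, arXiv:1202.4161.

\bibitem[KY]{KY} B. Keller and D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[LQ]{LQ} F. Li and K. Qu, \emph{Stability functions inducing stability data}, arXiv:2610.34657.

\bibitem[Nag]{Nag} K. Nagao, \emph{Donaldson-Thomas theory and cluster algebras}, Duke Math. J. 162 (2013).

\bibitem[Qiu]{Qiu} Y. Qiu, \emph{Global dimension function on stability conditions and Gepner equations}, arXiv:1807.00010.

\bibitem[Rei]{Rei} M. Reineke, \emph{The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

\bibitem[SW]{SW} L. Shen and D. Weng, \emph{Cluster structures on double Bott-Samelson cells}, Forum Math. Sigma 9 (2021).

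\bibitem[Wen]{Wen} D. Weng, \emph{Donaldson-Thomas transformation of double Bruhat cells in semisimple Lie groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[Xie]{Xie} D. Xie, \emph{BPS spectrum, wall crossing and quantum dilogarithm identity}, arXiv:1211.7071.

\bibitem[Yak]{Yak} M. Yakimov, \emph{Maximal green sequences for quantum and Poisson CGL extensions}, arXiv:2603.14376.

\end{thebibliography}

\end{document}
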